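\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\title{On the permutation and the graph\\ of a surface glued at random from arbitrary polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\center\small Mathematics Subject Classifications: 05C80, 05C10, 05E10, 20C30, 60C05\par}
{\center\small Keywords: random surfaces, random permutations, irreducible characters, total variation distance, Poisson--Dirichlet distribution\par}

\begin{abstract}
Take oriented polygons with $N$ sides in all, including $n_1$ monogons and $n_2$ bigons, and glue the sides in pairs uniformly at random. We show that the total variation distance between the vertex permutation and the uniform distribution on the appropriate coset of $A_N$ has exact order $\min\{1,(1+n_1^2+n_2)/N\}$. We then compare the entire graph of the surface with the graph of a uniformly random map. Uniformly over all collections of polygons, this distance is $2\Phi(s_N/2)-1+o(1)$, where $\Phi$ is the normal distribution function and $s_N^2=n_1^2(\ln N)/N+2(n_2\ln N)^2/N^2$. Thus the universality conjectured by Budzinski, Curien and Petri holds if and only if $(n_1^2+n_2)\ln N=o(N)$; under their weaker hypothesis it is false. We also prove a conjecture of Teyssier and Th\'evenin on the conjugacy classes that mix in two steps.
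\end{abstract}

\section{Introduction and main results}

This paper concerns the oriented surface obtained from a collection of polygons by a uniformly random pairing of their sides. Let there be $n_j$ polygons with $j$ sides, $j\ge1$, and let $N=\sum_j jn_j$ be even. Label the sides at random by $[N]=\{1,\dots,N\}$. The polygons become the cycles of a permutation $\alpha$, uniform in the conjugacy class with $n_j$ cycles of length $j$. The pairing is an independent, uniform, fixed-point-free involution $\beta$. The vertices of the surface are the cycles of $\gamma=\alpha\beta$, and the edges are the cycles of $\beta$. The sign of $\gamma$ is not random; let $U$ be the uniform measure on the coset of $A_N$ that contains $\gamma$.

Pippenger and Schleich \cite{PS} studied the Euler characteristic when all polygons are triangles. Gamburd \cite{Ga} applied the Fourier method of Diaconis and Shahshahani \cite{DS} to gluings of $k$-gons, and showed that $\gamma$ is close to $U$ in total variation. Chmutov and Pittel \cite{CP}, using the character bounds of Larsen and Shalev \cite{LS}, proved that $\|P_\gamma-U\|=O(N^{-1})$ whenever $n_1=n_2=0$. The widest range known to us is due to Teyssier and Th\'evenin \cite{TT}: if $n_1=0$, then $\|P_\gamma-U\|\to0$ exactly when $n_2=o(N)$.

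The permutation $\gamma$ records the degrees of the vertices, but not how the vertices are joined. Let $G_N$ be the multigraph of the surface, taken up to isomorphism. Let $G_N^*$ be the multigraph built in the same way from $\beta$ and an \emph{independent} permutation with law $U$. Budzinski, Curien and Petri \cite{BCP} showed that $G_N^*$ is connected with probability $1-O(N^{-1})$. Conditioned on being connected, it is the graph of a uniform labeled map with $N/2$ edges and a prescribed parity of the number of vertices. They conjectured that
\begin{equation}\label{BCP}
n_1=o(\sqrt N),\quad n_2=o(N)\quad\Longrightarrow\quad \|P_{G_N}-P_{G_N^*}\|\to0 .
\end{equation}
They proved the corresponding statement for the number of vertices, and a law of large numbers for the edges between the largest vertices. We know of no earlier proof of the conclusion of \eqref{BCP}, even for triangles.

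In Section \ref{s:unif} we show, Theorem \ref{main1}, that for all collections of polygons
\[
\|P_\gamma-U\|\asymp\min\Bigl\{1,\frac{1+n_1^2+n_2}{N}\Bigr\}.
\]
This contains both results on $\gamma$ quoted above, and shows that the rate in \cite{CP} is never improvable. The same estimates give Theorem \ref{two}, which confirms a conjecture from \cite{TT}.

In Section \ref{s:part} we prove, Theorem \ref{core}, that for $n_1=n_2=0$ the partition of the sides among the vertices is almost uniform \emph{even when the pairing is fixed}. The main tools are two $L^1$ bounds for matrix coefficients at a random involution.

In Section \ref{s:graph} we deduce our principal result, Theorem \ref{main2}: uniformly over all collections of polygons,
\begin{equation}\label{profile}
\|P_{G_N}-P_{G_N^*}\|=2\Phi(s_N/2)-1+o(1),\qquad
s_N^2=\frac{n_1^2\ln N}{N}+2\Bigl(\frac{n_2\ln N}{N}\Bigr)^2 .
\end{equation}
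So \eqref{BCP} is false as stated, and becomes a necessary and sufficient condition once $N$ is replaced by $N/\ln N$ in its hypothesis.

Throughout, $N$ is large and $L=\ln N$. The letters $c,C$ denote positive constants that may change from line to line, and ``whp'' means with probability $1-o(1)$.

\section{Limiting uniformity}\label{s:unif}

For $\sigma\in S_N$ with $n_j(\sigma)$ cycles of length $j$, put
\[
\delta(\sigma)=\frac{1+n_1(\sigma)^2+n_2(\sigma)}{N}.
\]

\begin{Theorem}\label{main1}
Uniformly over all conjugacy classes of $\alpha$,
\[
c\min\{1,\delta(\alpha)\}\le\|P_\gamma-U\|\le C\min\{1,\delta(\alpha)\}.
\]
\end{Theorem}

\begin{Theorem}\label{two}
Let $\sigma,\sigma'$ be independent and uniform in two conjugacy classes of $S_N$, and let $U$ be uniform on the coset of $A_N$ containing $\sigma\sigma'$. If $\delta(\sigma),\delta(\sigma')\le1$, then $\|P_{\sigma\sigma'}-U\|\le C\sqrt{\delta(\sigma)\delta(\sigma')}$. If the two classes coincide, then $\|P_{\sigma\sigma'}-U\|\to0$ if and only if $n_1(\sigma)=o(\sqrt N)$ and $n_2(\sigma)=o(N)$.
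\end{Theorem}

\noindent{\bf Notes.} {\bf (1)} The last assertion is conjectured in \cite[Section 1.3]{TT}, where the case $n_1=0$ is proved. {\bf (2)} By Theorem \ref{main1}, the number of vertices is within $O(\delta(\alpha))$, in total variation, of the number of cycles of a permutation with law $U$. This determines the law of the Euler characteristic to the same accuracy.\medskip

For $\la\vdash N$, let $\rho^\la$ be the irreducible real orthogonal representation on $V^\la$, with character $\chi^\la$ and dimension $f^\la$. The \emph{level} of $\la$ is $\ell=\ell(\la)=N-\max(\la_1,\la_1')$. Transposing $\la$ multiplies $\rho^\la$ by the sign, so in all estimates we may assume $\la=(N-\ell,\mu)$ with $\mu\vdash\ell$.

We start with standard dimension estimates; compare \cite{LiSh}. The hook formula gives
\[
f^\la=\binom N\ell f^\mu\prod_i\Bigl(1+\frac{\mu_i'}{N-\ell-i+1}\Bigr)^{-1},
\]
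whence
\begin{equation}\label{dim}
\frac12\binom N\ell f^\mu\le f^\la\le\binom N\ell f^\mu\le N^\ell\qquad(\ell\le N/4).
\end{equation}
If $\ell>N/4$, then $f^\la\ge e^{cN}$. Indeed, when $\la_1\ge N/10$, apply \eqref{dim} to a subdiagram consisting of the first row and $\lfloor\la_1/4\rfloor$ other cells. Otherwise all hooks are shorter than $N/5$, and $f^\la\ge(5/e)^N$. Therefore
\begin{equation}\label{dim2}
\ln f^\la\ge c\ell\ \text{ always},\qquad \ln f^\la\ge\ell L/20\ \text{ if }\ell\le N^{0.9}.
\end{equation}
There are at most $2\min\{2^\ell,e^{3\sqrt\ell}\}$ diagrams of level $\ell$. Splitting the first sum below at $\ell=N^{0.9}$, we get, for $x\ge20$,
\begin{equation}\label{zeta}
\sum_{\ell(\la)\ge160}(f^\la)^{-x/L}\le Ce^{-8x},\qquad
\sum_{\ell(\la)>L^4}(f^\la)^{-1/7}\le e^{-cL^4}.
\end{equation}

We use the sharpened Larsen--Shalev bound of \cite[Section 1.3]{TT}. Define $a_1,a_2,\dots$ by $N^{a_1+\dots+a_i}=\max\{1,\sum_{j\le i}jn_j(\sigma)\}$, and let $E(\sigma)=\sum_ia_i/i$. Then, for all $N\ge2$, $\sigma$ and $\la$,
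\begin{equation}\label{TT}
|\chi^\la(\sigma)|\le(f^\la)^{(1+C/\ln N)E(\sigma)} .
\end{equation}
This is too weak when $\sigma$ has about $\sqrt N$ fixed points. As in \cite{OTT}, we separate the fixed points by the branching rule. Let $f^{\la/\nu}$ be the number of standard tableaux of shape $\la/\nu$.

\begin{Lemma}\label{branch}
Fix $K$. If $1/2\le\omega\le1$ and $b\le KN^{1-\omega}$, then for all $\la\vdash N$,
\[
\sum_{\nu\vdash N-b}f^{\la/\nu}(f^\nu)^{1-\omega}\le(f^\la)^{1-\omega+C/L},\qquad C=C(K).
\]
\end{Lemma}

\begin{proof}
Let $\nu$ be the shape of the entries $1,\dots,N-b$ in a uniform standard tableau of shape $\la$. We need $\E(f^\la/f^\nu)^\omega\le(f^\la)^{C/L}$, and may assume $\ell\ge1$. Deleting a corner from a diagram with $n$ cells divides the dimension by at most $n$. So for $\ell>N^{0.6}$ we have $f^\la/f^\nu\le N^b\le(f^\la)^{1/L}$, by \eqref{dim2}.

Let $\ell\le N^{0.6}$, and suppose that exactly $j$ of the $b$ largest entries lie below the first row. By \eqref{dim}, this has probability at most
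\[
2\binom bj\binom{N-b}{\ell-j}\Big/\binom N\ell\le2\binom\ell j\Bigl(\frac bN\Bigr)^j .
\]
The part of $\nu$ below the first row has dimension at least $f^\mu(\ell-j)!/\ell!$. Applying \eqref{dim} to $\la$ and to $\nu$ gives $f^\la/f^\nu\le2^{\ell+1}N^j$. Hence
\[
\E(f^\la/f^\nu)^\omega\le2^{\ell+2}(1+bN^{\omega-1})^\ell\le4(2+2K)^\ell,
\]
and \eqref{dim2} finishes the proof.
\end{proof}

\begin{Lemma}\label{char}
If $\delta=\delta(\sigma)\le1$, then for all $\la\vdash N$,
\[
|\chi^\la(\sigma)|\le(f^\la)^{\frac12-\frac{\ln(1/\delta)-C}{6L}} .
\]
\end{Lemma}

\begin{proof}
Put $\omega=\frac12+\frac{\ln(1/\delta)}{6L}$ and $b=n_1(\sigma)$, so that $b\le\sqrt{\delta N}\le N^{1-\omega}$. Let $\sigma_0\in S_{N-b}$ be $\sigma$ without its fixed points. Then
\[
E(\sigma_0)\le\frac13+\frac{\ln(2\delta N)}{6\ln(N-b)}=1-\omega+O(1/L).
\]
By \eqref{TT}, $|\chi^\nu(\sigma_0)|\le(f^\nu)^{1-\omega}(f^\la)^{C/L}$ for $\nu\subseteq\la$. Insert this into $\chi^\la(\sigma)=\sum_\nu f^{\la/\nu}\chi^\nu(\sigma_0)$ and apply Lemma \ref{branch}.
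\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{two}]
Write $\delta=\delta(\sigma)$ and $\delta'=\delta(\sigma')$. Theorem \ref{main1} is the case $\sigma=\alpha$, $\sigma'=\beta$, in which $1/2\le\delta'\le1$. We have
\[
F:=N!\,(P_{\sigma\sigma'}-U)=\sum_{\ell(\la)\ge1}A_\la\chi^\la,\qquad
A_\la:=\E\chi^\la(\sigma\sigma')=\frac{\chi^\la(\sigma)\chi^\la(\sigma')}{f^\la}.
\]
With norms taken under the uniform probability measure on $S_N$,
\[
2\|P_{\sigma\sigma'}-U\|=\|F\|_1\le\|F\|_2,\qquad\|F\|_2^2=\sum_{\ell(\la)\ge1}A_\la^2 .
\]

\emph{Upper bounds.} We may assume $\delta,\delta'\le1$ and $\delta\delta'\le\delta_0$, a small constant. Lemma \ref{char} gives $A_\la^2\le(f^\la)^{-x/L}$ with $x=\frac14\ln(1/\delta\delta')$. By \eqref{zeta}, the levels $\ell\ge160$ contribute $O((\delta\delta')^2)$ to $\|F\|_2^2$.

For bounded levels we use character polynomials \cite[I.7]{Mac}; a related bound is in \cite{Te}. Give $n_j$ weight $j$. The characters $\chi^{(N-|\mu|,\mu)}$, $|\mu|\le\ell$, are polynomials in the $n_j$ with coefficients independent of $N$, and they form a basis for the polynomials of weight at most $\ell$. A monomial of weight at most $\ell$ with $m$ factors $n_j$, $j\ge3$, is at most
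\[
(\delta N)^{(\ell-3m)/2}N^m\le N^{\ell/2}\delta^{\ell/2-m},
\]
because $\delta\ge1/N$. So, for bounded $\ell$ and any $\delta$,
\begin{equation}\label{low}
|\chi^\la(\sigma)|\le CN^{\ell/2}\max_{0\le m\le\lfloor\ell/3\rfloor}\delta^{\ell/2-m}.
\end{equation}
For $\ell\ge1$ the exponent $\ell/2-m$ is at least $1/2$, and it is at least $1$ if $\ell$ is even. As $f^\la\ge cN^\ell$, we get $|A_\la|\le C\sqrt{\delta\delta'}$, which proves the bound in Theorem \ref{two}. For $\sigma'=\beta$ we have $|\chi^\la(\beta)|\le CN^{\lfloor\ell/2\rfloor}$, so odd levels gain a factor $N^{-1/2}\le\delta^{1/2}$. Thus $\|F\|_2\le C\delta$ in that case.

\emph{Lower bounds.} The characters
\[
\chi^{(N-2,2)}=\binom{n_1}2-n_1+n_2,\qquad\chi^{(N-2,1,1)}=\frac{(n_1-1)(n_1-2)}2-n_2
\]
have sum $n_1^2-3n_1+1$ and difference $2n_2-1$, neither of which vanishes at integers. So one of them, call it $\chi$, has $|\chi(\sigma)|\ge c\delta N$. Let $A=\E\chi(\sigma\sigma')$. Then $|A|\ge c\delta$ if $\sigma'=\beta$, and $|A|\ge c\delta^2$ if the classes coincide.

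If $\sigma'=\beta$ and $\delta\le\delta_0$, H\"older's inequality gives
\[
c\delta\le|\langle F,\chi\rangle|\le\|F\|_1^{1/2}\|F\|_2^{1/2}\|\chi\|_4 .
\]
Since $\|\chi\|_4=O(1)$ and $\|F\|_2\le C\delta$, we get $\|F\|_1\ge c\delta$.

For the remaining cases, expand $\chi^2$ in characters of level at most $4$. By \eqref{low}, $\E\chi^2(\sigma\sigma')\le C(1+\delta)^2(1+\delta')^2$. Under $U$, $\chi$ has mean $0$ and variance $1$. By Cauchy--Schwarz,
\[
A^2\le2\|P_{\sigma\sigma'}-U\|\bigl(\E\chi^2(\sigma\sigma')+1\bigr).
\]
So the distance is at least $c(\delta/(1+\delta))^2$ if $\sigma'=\beta$, and at least $c(\delta/(1+\delta))^4$ if the classes coincide.
\end{proof}

\section{Partition of the sides among the vertices}\label{s:part}

Let $\Pi(g)$ be the set partition of $[N]$ into the cycles of $g$. The graph $G_N$ is a function of $\Pi(\gamma)$ and $\beta$. In this section $N$ need not be even, and constants may depend on $K$.

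\begin{Theorem}\label{core}
Fix $K$. Let $\alpha$ be uniform in a class with $n_1=n_2=0$, and let $\tau$ be any given involution of $[N]$ with $b\le K\sqrt N$ fixed points. Let $\gamma^*$ be uniform on the coset of $A_N$ containing $\alpha\tau$. Then
\[
\|P_{\Pi(\alpha\tau)}-P_{\Pi(\gamma^*)}\|=O\bigl(N^{-1/2}L^C\bigr).
\]
\end{Theorem}

By conjugation, the distance depends only on the class of $\tau$. So from now on we take $\tau$ uniform in its class, and bound the expected conditional distance. For a unit vector $v\in V^\la$, write $\phi_v(g)=\langle v,\rho^\la(g)v\rangle$. Under the uniform measure on $S_N$ this function has $L^2$ norm $(f^\la)^{-1/2}$. The next two lemmas show that its $L^1$ norm on the class of $\tau$ is not much larger.

\begin{Lemma}\label{lowlevel}
If $1\le\ell(\la)=\ell\le L^4$, then $\E|\phi_v(\tau)|\le(C\ell^5)^\ell N^{-\ell/2}$ for every unit $v\in V^\la$.
\end{Lemma}

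\begin{proof}
By Young's rule, $V^\la$ occurs in the permutation module on $\ell$-tuples of distinct points, but not in the one on $(\ell-1)$-tuples. Hence we may regard $v$ as a function on $[N]^\ell$ such that $\sum_xv(x)^2=1$ and
\begin{itemize}
\item[(a)] $v(x)=0$ if $x$ has a repeated entry;
\item[(b)] the sum of $v$ over any one coordinate is zero.
\end{itemize}
Then $\phi_v(\tau)=\sum_xv(x)v(\tau x)$.

Classify $x$ by the set $I$ of those $i$ for which $\tau x_i$ is an entry of $x$, and by the involution $\iota$ of $I$ with $\tau x_i=x_{\iota(i)}$. There are at most $(\ell+1)^\ell$ pairs $(I,\iota)$. Fix one, and put $m=\ell-|I|$. Fix also $a=(x_i)_{i\in I}$, and put $\bar a=(x_{\iota(i)})_{i\in I}$. Each prescribed fixed point of $\tau$ costs a factor at most $b/N$ in probability, and each prescribed transposition a factor at most $2/N$. So the event $\{\tau a=\bar a\}$ has probability at most $(C/N)^{|I|/2}$.

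On this event the corresponding terms add up to
\[
Z=\sum_{x,y}v_a(x)v_{\bar a}(y)\,\mathbf 1\{\tau x=y\}.
\]
Here $x,y\in[N]^m$ have $2m$ distinct entries, and $v_a$ is $v$ with its $I$-coordinates set to $a$. Both $v_a$ and $v_{\bar a}$ satisfy (a) and (b), and vanish on tuples that meet $a$.

Expand $\E[Z^2\mid\tau a=\bar a]$ as a sum over $(x,y,x',y')$. The conditional probability of $\{\tau x=y,\ \tau x'=y'\}$ is at most $(2/N)^m$. For nonzero terms, it depends only on the partition $\pi$ of the $4m$ positions that records which entries are equal. By M\"obius inversion, the sum of $v_a(x)v_{\bar a}(y)v_a(x')v_{\bar a}(y')$ over tuples with pattern exactly $\pi$ is a combination of sums $S(\pi')$, $\pi'\ge\pi$, with total absolute weight $|\pi|!\le(4m)!$. Here $S(\pi')$ has one free summation variable for each block of $\pi'$.

By (a) and (b), $S(\pi')=0$ unless each variable occurs in at least two of the four factors and at most once in each. In that case, Cauchy--Schwarz applied to one variable at a time gives $|S(\pi')|\le\|v_a\|^2\|v_{\bar a}\|^2$. There are at most $(4m)!$ patterns $\pi$, so
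\[
\E\bigl[\,|Z|\bigm|\tau a=\bar a\bigr]\le(4m)!\,(2/N)^{m/2}\|v_a\|\,\|v_{\bar a}\| .
\]
Finally $\sum_a\|v_a\|\|v_{\bar a}\|\le1$. Summing over $a$ and $(I,\iota)$ gives the bound $(\ell+1)^\ell(4\ell)!\,(C/N)^{\ell/2}$.
\end{proof}

\begin{Lemma}\label{highlevel}
Let $W$ be a Young subgroup with $k$ blocks, and let $v\in V^\la$ be a unit vector with $\rho^\la(w)v=\pm v$ for all $w\in W$. Then
\[
\E|\phi_v(\tau)|\le(N+1)^{k^2+1}(f^\la)^{-1/2+C/L}.
\]
\end{Lemma}

\begin{proof}
Condition on the set $D$ of points moved by $\tau$. Let $d=|D|=N-b$, and let $B_1,\dots,B_k$, of sizes $d_i$, be the intersections of the blocks with $D$. For $g\in S_D$, the matrix $X(g)=(|B_i\cap gB_j|)$ determines the double coset of $g$ under $W\cap S_D$, and hence determines $|\phi_v(g)|$.

Let $p$ be the law of $X(g)$ for uniform $g\in S_D$, and $p'$ the law of $X(\tau)$. The latter is supported on symmetric matrices with even diagonal, and for such $X=(x_{ij})$ with row sums $d_i$,
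\[
p(X)=\frac{\prod_i(d_i!)^2}{d!\prod_{i,j}x_{ij}!},\qquad
p'(X)=\frac{\prod_id_i!}{(d-1)!!\prod_{i<j}x_{ij}!\prod_ix_{ii}!!}.
\]
Consequently
\[
\frac{p'(X)^2}{p(X)}=\frac{d!!}{(d-1)!!}\prod_i\frac{(x_{ii}-1)!!}{x_{ii}!!}\le N .
\]
There are at most $(N+1)^{k^2}$ matrices. So Cauchy--Schwarz gives
\[
\E\bigl[\,|\phi_v(\tau)|\bigm|D\bigr]\le(N+1)^{k^2+1}\|\phi_v\|_{L^2(S_D)} .
\]

Let $v=\sum_{\nu\vdash d}v_\nu$ be the isotypic decomposition under $S_D$. On $S_D$ we have $\phi_v(g)=\sum_\nu\tr(Q_\nu\rho^\nu(g))$, with $Q_\nu$ positive semidefinite of trace $\|v_\nu\|^2$. Schur orthogonality yields $\|\phi_v\|_{L^2(S_D)}\le\sum_\nu\|v_\nu\|^2/\sqrt{f^\nu}$. The average over $D$ of the isotypic projection commutes with $S_N$, so $\E\|v_\nu\|^2=f^{\la/\nu}f^\nu/f^\la$. Now apply Lemma \ref{branch} with $\omega=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
For a set partition $\Pi$, let $z_\Pi$ be the average, in the group algebra, of all $g$ with $\Pi(g)=\Pi$. Let $w(\Pi)$ be the fraction of $S_N$ formed by these $g$. Given $\tau$, column orthogonality gives $P(\alpha\tau=g)=\frac1{N!}\sum_\la\chi^\la(\alpha)\chi^\la(g\tau)$. The two linear characters contribute $P(\gamma^*=g)$. Thus
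\[
P(\Pi(\alpha\tau)=\Pi)-P(\Pi(\gamma^*)=\Pi)=w(\Pi)\sum_{\ell(\la)\ge1}\chi^\la(\alpha)\tr\rho^\la(z_\Pi\tau).
\]
The number $k$ of cycles of a uniform permutation has $\E2^k=N+1$. So $\gamma^*$ has more than $3L$ cycles with probability $O(1/N)$. It therefore suffices to prove that, for each $\Pi$ with $k\le3L$ blocks,
\begin{equation}\label{goal}
\sum_{\ell(\la)\ge1}|\chi^\la(\alpha)|\;\E|\tr\rho^\la(z_\Pi\tau)|=O(N^{-1/2}L^C).
\end{equation}
Lemma \ref{char}, with $\delta=1/N$, gives $|\chi^\la(\alpha)|\le(f^\la)^{1/3+C/L}$.

\emph{Levels $\ell\le L^4$.} The element $z_\Pi$ is central for the Young subgroup $S_\Pi$. Irreducible characters take only the values $0,\pm1$ on a full cycle. So $z_\Pi$ acts on an irreducible $S_\Pi$-module of dimension $d$ as $0$ or $\pm1/d$. Hence the absolute values of the eigenvalues of the symmetric matrix $\rho^\la(z_\Pi)$ add up to at most the number of irreducible $S_\Pi$-constituents of $V^\la$.

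That number is at most the dimension of the commutant of $S_\Pi$ in the module on $\ell$-tuples of distinct points. This dimension is the number of $S_\Pi$-orbits on pairs of such tuples, which is at most $(k+\ell)^{2\ell}$. Applying Lemma \ref{lowlevel} to the eigenvectors, we get
\[
\E|\tr\rho^\la(z_\Pi\tau)|\le(L^CN^{-1/2})^\ell .
\]
Now $|\chi^\la(\alpha)|\le1$ for $\ell\le2$, and $|\chi^\la(\alpha)|\le(CN^{1/3})^\ell$ for the other levels, by \eqref{dim}. So these levels contribute $O(N^{-1/2}L^C)+\sum_{\ell\ge3}(L^CN^{-1/6})^\ell$ to \eqref{goal}, as required.

\emph{Levels $\ell>L^4$.} Let $y_j$ be the average of the $S_d$-conjugates of the idempotent of the character $1\otimes\operatorname{sgn}$ of $S_{d-j}\times S_j$. Its trace in $\rho^\nu$ is the scalar product $\langle s_\nu,h_{d-j}e_j\rangle$ of symmetric functions. Since $p_d=\sum_{j<d}(-1)^j(d-j)h_{d-j}e_j$, the average of all $d$-cycles equals $\sum_{j<d}(-1)^j(d-j)y_j$. Indeed, both elements are central and have the same traces.

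Multiply these identities over the blocks of $\Pi$. Then $\rho^\la(z_\Pi)$ becomes a linear combination, of total absolute weight at most $N^{2k}$, of orthogonal projections onto spaces
\[
\{v:\ \rho^\la(w)v=\psi(w)v\text{ for all }w\in W\}.
\]
Here $W$ is a Young subgroup with at most $2k$ blocks, and $\psi$ is a linear character of $W$. The dimension of such a space is the multiplicity of $V^\la$ in $\operatorname{Ind}_W^{S_N}\psi$. This is at most the number of double cosets of $W$, hence at most $(N+1)^{4k^2}$. Applying Lemma \ref{highlevel} to an orthonormal basis of each space gives
\[
\E|\tr\rho^\la(z_\Pi\tau)|\le e^{CL^3}(f^\la)^{-1/2+C/L}.
\]
By \eqref{zeta}, these levels contribute at most $e^{CL^3-cL^4}$ to \eqref{goal}.
\end{proof}

\section{Graph of the surface}\label{s:graph}

\begin{Theorem}\label{main2}
Uniformly over all collections of polygons with $N$ sides in total,
\[
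\|P_{G_N}-P_{G_N^*}\|=2\Phi(s_N/2)-1+o(1),
\]
with $s_N$ as in \eqref{profile}. In particular, the distance tends to $0$ if and only if $(n_1^2+n_2)\ln N=o(N)$. If $n_1=n_2=0$, it is $O(N^{-1/2}L^C)$.
\end{Theorem}

\noindent{\bf Notes.} {\bf (1)} Take $\lfloor\sqrt N/L^{1/4}\rfloor$ monogons and one large polygon. The hypothesis of \eqref{BCP} holds, and $\|P_\gamma-U\|\to0$. Yet the distance between the graphs tends to $1$. {\bf (2)} The logarithms in $s_N$ have a simple source. Monogons slightly raise the mean number of loops at each of about $L/2$ vertices. Bigons slightly raise the variance of the number of edges between each of about $L^2/4$ pairs of vertices. {\bf (3)} In \cite{BCP} all disconnected gluings are identified with one cemetery state. This convention changes the distance by $O(1/N)$.\medskip

The proof needs a bound on the cost of planting repeated values in a sample.

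\begin{Lemma}\label{plant}
Let $p$ and $\pi$ be distributions on a countable set, with all $p_t>0$. Let $X$ be the vector of counts of $S$ independent samples from $p$. Let $X'$ be the vector of counts of $S-m$ such samples together with $m$ copies of one independent sample from $\pi$. For every finite set $A$,
\[
\|P_X-P_{X'}\|\le(m+1)\pi(A^c)+\Bigl(\sum_{r=1}^m\binom mr\Bigl(\frac mS\Bigr)^r\Bigl(1+\sum_{t\in A}\pi_t^2p_t^{-r}\Bigr)\Bigr)^{1/2}.
\]
If $\pi=p$, the term $r=1$ may be omitted.
\end{Lemma}

\begin{proof}
We use Hoeffding's decomposition. Put the $m$ copies in uniformly random positions of a sequence $(T_1,\dots,T_S)$. Let $h_t=\mathbf 1_{\{t\}}/p_t-1$, and let $H_{r,t}$ be the average of $\prod_{i\in I}h_t(T_i)$ over the $r$-subsets $I$ of $[S]$. The density of the sequence with respect to $p^{\otimes S}$ is $\sum_t\pi_tD_t$, where $D_t=\sum_{r=0}^m\binom mrH_{r,t}$ is itself a density.

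The terms $t\notin A$ contribute at most $\pi(A^c)$ to the distance. We bound the others in $L^2$. Terms with different $r$ are orthogonal, and
\[
\langle H_{r,t},H_{r,t'}\rangle=\binom Sr^{-1}\bigl(\mathbf 1\{t=t'\}/p_t-1\bigr)^r,\qquad\binom mr\Big/\binom Sr\le\Bigl(\frac mS\Bigr)^r .
\]
This gives the square root. If $\pi=p$, then $\sum_tp_th_t=0$, so the term $m\sum_{t\in A}p_tH_{1,t}$ has $L^1$ norm at most $2m\,p(A^c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The last assertion is Theorem \ref{core} with $\tau=\beta$. For the first, let $M=N/2$, let $R$ be the set of sides of the polygons with at least three sides, and let $N'=|R|$. Passing to subsequences, we may assume that $s_N\to s\in[0,\infty]$ and that $n_1/\sqrt N$ and $N'/N$ have limits, the former possibly infinite.

Suppose $n_1/\sqrt N\to\infty$. The number $X$ of glued pairs of monogons has $\E X\to\infty$ and $\E X(X-1)\sim(\E X)^2$, so $X>0$ whp. Suppose instead $n_1=O(\sqrt N)$ and $N'=o(N)$, so that $2n_2\sim N$. For fixed $J$, the number $X$ of components formed by closed rings of at most $J$ bigons has $\E X\to\sum_{j\le J}1/(2j)$, and again $\E X(X-1)\sim(\E X)^2$. Now let $J\to\infty$. In both cases Chebyshev's inequality shows that $G_N$ is disconnected whp. So the distance tends to $1$, in agreement with $s=\infty$.

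From now on, $n_1=O(\sqrt N)$ and $N'\ge cN$.

\medskip\noindent{\bf Step 1: removing monogons and bigons.}
Condition on the cycles of $\alpha$ of length at most $2$; this does not affect the law of $G_N$. The pairs of $\beta$ split into \emph{chains}: maximal sequences $\{x_1,y_1\},\dots,\{x_m,y_m\}$ in which each $(y_i\ x_{i+1})$ is a bigon. We call $m$ the length. A chain is
\begin{itemize}
\item \emph{through} if $x_1,y_m\in R$;
\item \emph{blind} if $x_1\in R$ and $y_m$ is a monogon;
\item \emph{isolated} if it joins two monogons or closes into a ring. It then forms a component by itself.
\end{itemize}

Let $\tau$ be the involution of $R$ that exchanges $x_1$ and $y_m$ for every through chain, and fixes $x_1$ for every blind chain. We have $\gamma x_i=x_{i+1}$ and $\gamma y_{i+1}=y_i$, and in a blind chain also $\gamma x_m=y_m$. So the first-return map of $\gamma$ to $R$ is $\alpha|_R\,\tau$. A through chain gives $m$ parallel edges between the vertices of $x_1$ and $y_m$. A blind chain gives $m$ loops at the vertex of $x_1$.

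Thus $G_N$ is determined by the chains and by $\Pi(\alpha|_R\,\tau)$. Apply Theorem \ref{core} conditionally on $\beta$. At a cost $o(1)$, we may replace this partition by that of an independent uniform permutation of $R$, conditioned on the parity of its number of cycles. If there are no isolated chains, this is the parity prescribed for $G_N^*$.

Reveal a chain one pair at a time. Each step enters a new bigon with probability at most $\kappa:=2n_2/(N-1)\le1-c$. So the expected numbers of through, blind and isolated chains of length $m$ are at most
\begin{equation}\label{chains}
N\kappa^{m-1},\qquad n_1\kappa^{m-1},\qquad(n_1^2+2n_2)\kappa^{m-1}/N',
\end{equation}
respectively. Hence whp all lengths are at most $L^2$, and the isolated chains have total length at most $L$. Also whp there are at least $cN$ through chains of length $1$, since their number has mean $\binom{N'}2/(N-1)$ and variance $O(N)$. Put
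\[
\theta=\frac1{\sqrt M}\sum_{\rm blind}m,\quad\eps=\frac1M\sum_{\rm through}m(m-1),\quad\theta_0=\frac{n_1}{\sqrt M},\quad\eps_0=\frac{2n_2}M .
\]
By \eqref{chains} and Markov's inequality, whp all but $o(n_1)$ monogons lie in blind chains, and all but $o(n_2)$ bigons lie in through chains. So whp
\[
\theta\ge(1-o(1))\theta_0,\qquad\eps\ge(1-o(1))\eps_0 .
\]
Also $\E\theta,\E\eps=O(1)$, so whp $\theta,\eps\le L$. If $s<\infty$, then $\kappa=O(1/L)$, and \eqref{chains} gives more: whp there are no isolated chains, all lengths are at most $L$, $\theta=(1+o(1))\theta_0$ and $\eps=(1+o(1))\eps_0$. We condition $\beta$ on all the applicable whp events.

\medskip\noindent{\bf Step 2: colors.}
Let $q=(q_u)_{u\ge1}$ have the Poisson--Dirichlet law with parameter $1$. Color the points of a finite set independently according to $q$. The color classes are then distributed as the cycle partition of a uniform permutation (Kingman \cite{Ki}; see also \cite{ABT}).

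A \emph{type} is an unordered pair $t=\{u,v\}$ of colors. Put $p_t=2q_uq_v$ if $u\ne v$, and $p_t=q_u^2$ for a loop type $t=\{u,u\}$. Given $q$, we have two models for the numbers $Y_t$ of edges of each type.
\begin{itemize}
\item[$P_0$:] The $M$ edges have independent types with law $p$.
\item[$P_1$:] The chains have independent types, shared by all their edges. A through chain has law $p$. A blind chain has type $\{u,u\}$ with probability $q_u$. Isolated chains are added as separate components.
\end{itemize}
In either model the number of colors used is even with probability $1/2$. After conditioning on its parity, $P_0$ gives $G_N^*$, and $P_1$ gives $G_N$ up to $o(1)$.

The point process $\{q_u\}$ has intensity $1/x$ on $(0,1)$, and second factorial moment density $1/(xy)$ on $x+y<1$ \cite{ABT}. By Chebyshev's inequality, for fixed $0\le x<y$, whp $(y-x+o(1))L$ of the $q_u$ lie in $[N^{-y},N^{-x}]$. Fix $\eta\in(0,1/10)$; the exponents $c$ in the bounds $O(N^{-c})$ below depend on $\eta$. Define
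\[
\cT=\bigl\{\{u,v\}:\ q_u,q_v\le N^{-\eta},\ q_uq_v\ge N^{-1+\eta}\bigr\},
\]
and let $\cL$ be the set of loop types in $\cT$. Then whp
\begin{equation}\label{counts}
|\cL|\sim\tfrac12(1-3\eta)L,\qquad|\cT|\sim\tfrac14(1-3\eta)^2L^2,\qquad\sum_{q_u\le N^{-\eta}}q_u\le N^{-\eta/2}.
\end{equation}

\medskip\noindent{\bf Step 3: normal approximation.}
Fix $\beta$, and fix $q$ satisfying \eqref{counts}. For $t\in\cT$ put $\Lambda_t=Mp_t\ge N^\eta/2$ and
\[
\xi_t=(Y_t+\zeta_t-\Lambda_t)/\sqrt{\Lambda_t},
\]
where the $\zeta_t$ are independent and uniform on $[-\frac12,\frac12]$. We claim that, under $P_0$ and $P_1$ respectively, $(\xi_t)_{t\in\cT}$ is within $o(1)$ in total variation of
\begin{equation}\label{gauss}
\cN_0=\bigotimes_{t\in\cT}\cN(0,1),\qquad\cN_1=\bigotimes_{t\in\cT}\cN\bigl(\theta\,\mathbf 1_\cL(t),\,1+\eps\bigr).
\end{equation}
It is enough to treat $P_1$, as $P_0$ is the case of $M$ through chains of length $1$.

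A chain has its type in $\cT$ with probability at most $N^{-\eta/2}$. A binomial law with success probability $x$ is within $x$ of the Poisson law with the same mean \cite{BH}. Apply this to each of the at most $2L^2$ groups of chains of a given kind and length. At a cost $o(1)$, the $Y_t$, $t\in\cT$, become independent compound Poisson variables. Their jumps are at most $L^2$, and their unit jumps have rate at least $c\Lambda_t$.

Let $M_1=M-\theta\sqrt M-O(L)$ be the total length of the through chains. Since $p_t\le2N^{-2\eta}$,
\begin{align*}
\E Y_t&=\Lambda_tM_1/M+\theta\sqrt{\Lambda_t}\,\mathbf 1_\cL(t)
=\Lambda_t+\sqrt{\Lambda_t}\bigl(\theta\mathbf 1_\cL(t)+O(N^{-c})\bigr),\\
\operatorname{Var}Y_t&=\Lambda_t(M_1/M+\eps)+O(L^2\theta\sqrt{\Lambda_t})=\Lambda_t\bigl(1+\eps+O(N^{-c})\bigr).
\end{align*}
The third cumulant is $O(L^5\Lambda_t)$, and the characteristic function has modulus at most $e^{-c\Lambda_tz^2}$ for $|z|\le\pi$. By Fourier inversion, the point probabilities of $Y_t$ differ from the matching normal density by $O(L^5/\Lambda_t)$. Use this within distance $\Lambda_t^{2/3}$ of the mean, and Chebyshev's inequality elsewhere. The total variation error is $O(N^{-c})$ for each of the $O(L^2)$ types, which proves the claim.

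\medskip\noindent{\bf Step 4: lower bound.}
Suppose $s>0$, and set
\[
T=\theta_0\sum_{t\in\cL}\xi_t+\frac{\eps_0}2\sum_{t\in\cT}(\xi_t^2-1),\qquad
s_\eta^2=(1-3\eta)\frac{n_1^2L}N+2(1-3\eta)^2\Bigl(\frac{n_2L}N\Bigr)^2 .
\]
By \eqref{counts}, $|\cL|\theta_0^2+|\cT|\eps_0^2/2\sim s_\eta^2$. Under $\cN_0$, $T$ has mean $0$ and variance $\sim s_\eta^2$. Under $\cN_1$, its mean is at least $(1-o(1))s_\eta^2$, and its variance is at most $C(1+\theta+\eps)^3s_\eta^2$.

If $s=\infty$, the event $\{T>s_\eta^2/2\}$ therefore has probability $o(1)$ under $P_0$ and $1-o(1)$ under $P_1$. If $s<\infty$, then $\theta_0,\eps_0\to0$. By Lyapunov's theorem, $T$ is asymptotically $\cN(0,s_\eta^2)$ under $P_0$ and $\cN(s_\eta^2,s_\eta^2)$ under $P_1$. In both cases the two probabilities of this event differ by $2\Phi(s_\eta/2)-1+o(1)$.

We must check that $T$ can be read from the graph. The degree $d_u$ of color $u$ has mean $(N-O(L))q_u$ and variance at most $2L^2Nq_u$. So whp
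\[
|d_u-Nq_u|\le2L^2\sqrt{Nq_u}\quad\text{for all $u$ with }q_u\ge1/N,
\]
and every other vertex has degree at most $2L$. By the moment densities of Step 2, whp no $q_u$ is within a factor $1+N^{-\eta/2}$ of $N^{-\eta}$, and no $q_uq_v$ is within that factor of $N^{-1+\eta}$. Colors occurring in $\cT$ have $Nq_u\ge N^{2\eta}$. So replacing each $q_u$ by $d_u/N$ whp leaves $\cT$ unchanged. It changes $\Lambda_t$ by
\[
O\bigl(L^2(\sqrt{q_u}+\sqrt{q_v})\sqrt{\Lambda_t}\bigr)=O\bigl(N^{-c}\sqrt{\Lambda_t}\bigr).
\]
After this replacement, and with the $\zeta_t$ dropped, $T$ becomes a function of the graph, and whp it has changed by $O(N^{-c})$.

Letting $\eta\to0$, we see that the graphs of $P_0$ and $P_1$, \emph{without} conditioning on parity, are at distance at least $2\Phi(s/2)-1-o(1)$. If $s=\infty$, the theorem follows, since conditioning on an event of probability $1/2$ preserves whp statements.

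\medskip\noindent{\bf Step 5: upper bound.}
Let $s<\infty$. Expanding the normal densities in \eqref{gauss} shows that, under $\cN_0$, $\ln(d\cN_1/d\cN_0)=T-s_\eta^2/2+o(1)$ in probability. Hence
\begin{equation}\label{TVgauss}
\|\cN_0-\cN_1\|=2\Phi(s_\eta/2)-1+o(1)\le2\Phi(s/2)-1+o(1).
\end{equation}
It remains to show that the types outside $\cT$, and the parity, add little to this.

Let $p'$ be $p$ conditioned on the complement of $\cT$. Define a model $P_2$ from $P_1$ by replacing each chain of length $m$ whose type is not in $\cT$ by $m$ independent edges with law $p'$. Put
\[
x=1/(N\sqrt L),\qquad A=\{t\notin\cT:\ p_t\ge x\}.
\]
By Step 2, whp $A$ has at most $2\eta L^2$ types, of which at most $2\eta L$ are loops. Also whp
\[
\sum_{p_t<x}p_t\le L^{3/4}/N,\qquad\sum_{q_u^2<x}q_u\le N^{-1/2},
\]
since these sums have means $O(\sqrt L/N)$ and $N^{-1/2}L^{-1/4}$.

Condition on such a $q$, on $\beta$, and on the chains with types in $\cT$, including those types. Whp at least $S=\lfloor N/4\rfloor$ through chains of length $1$ remain. Using them as the background sample, replace the other chains one at a time by Lemma \ref{plant}.
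\begin{itemize}
\item For a through chain of length $2\le m\le L$, take $\pi=p'$. Then $\pi_t^2(p'_t)^{-r}\le x^{2-r}$ on $A$. Using $m^m\le C^mL^{m-2}$, the cost is at most $C^mL^{3(m-2)/4}\sqrt\eta\,L/N$.
\item For a blind chain of length $1\le m\le L$, use only the loops of $A$. There $\pi_t^2(p'_t)^{-r}\le2x^{1-r}$, and the cost is at most $C^mL^{3(m-1)/4}\sqrt{\eta L/N}$.
\end{itemize}
Sum these costs with the weights \eqref{chains}. Since $\kappa=O(1/L)$, both series are dominated by their first terms. So, for the laws of $Y=(Y_t)$,
\begin{equation}\label{P2}
\|P_1-P_2\|\le C\sqrt\eta\,s+o(1),
\end{equation}
with $C$ independent of $\eta$.

In both $P_0$ and $P_2$, given $q$ and $Y_\cT=(Y_t)_{t\in\cT}$, the remaining edges are independent with law $p'$. Realize them as an initial segment of one infinite sequence which, given $q$, is independent of $Y_\cT$. Whp this segment has length at least $M'=M-\lceil N^{1-\eta/4}\rceil$. Fix a parity. Let $\cE$ be the event that the number of colors used has this parity, and $\cE'$ the same event for the first $M'$ terms of the sequence.

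For $q$ as in \eqref{counts}, a term of the sequence contains color $u$ with probability between $q_u/2$ and $3q_u$. So whp the first $M'$ terms contain every color occurring in $\cT$. The expected number of colors that first appear in terms $M'+1,\dots,M$ is at most
\[
4N^{1-\eta/4}\,\E\sum_uq_ue^{-M'q_u/2}=O(N^{-\eta/4}).
\]
Thus $\cE$ and $\cE'$ differ with probability $o(1)$ in both models, and $\cE'$ has probability $\frac12+o(1)$.

Given $q$ and the sequence, $\cE'$ is determined, and $Y$ is the same function of $Y_\cT$ in the two models. The law of $Y_\cT$ is the same under $P_2$ as under $P_1$. By \eqref{gauss}, \eqref{TVgauss} and \eqref{P2}, uniformly over events $B$ defined by $Y$,
\[
|P_0(B\cap\cE)-P_1(B\cap\cE)|\le\tfrac12\bigl(2\Phi(s/2)-1\bigr)+C\sqrt\eta\,s+o(1).
\]
Let $\eta\to0$. For \emph{each} parity, the conditioned graphs are at distance at most $2\Phi(s/2)-1+o(1)$.

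Finally, the parity is a function of the graph, and each value has probability $1/2$ in both models. So the unconditioned distance is the average of the two conditioned ones. By Step 4 this average is at least $2\Phi(s/2)-1-o(1)$, a bound that is trivial for $s=0$. Hence both conditioned distances tend to $2\Phi(s/2)-1$.
\end{proof}

\end{document}
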